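\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ph}{\varphi}

\title{One-dimensional sand piles, two waves at most.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pour $N$ grains on one site and let them settle. For the Kadanoff model, Perrot and R\'emila proved that a disordered segment of logarithmic length is followed by a repeated wave, and they later extended this to classes of decreasing rules. We prove that waves emerge in every one-dimensional abelian sand pile. For any connected, translation invariant rule of finite range on a line, a strip or a cylinder, the fixed point consists, beyond a column in $\O(\log N)$, of at most two periodic patterns and two words of bounded length.

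For all decreasing rules we also compute the outer wave, the width of the pile and, for almost all $N$, the place where the two waves meet. A single inequality on the rule decides whether the two waves differ. They can, so the number two is optimal.

\begin{center}\textbf{Keywords}\end{center}
Sand pile model, chip firing game, emergence, fixed point, least action principle.
\end{abstract}

\section{Introduction}

\subsection{Framework}

Sand piles, introduced by Bak, Tang and Wiesenfeld \cite{BTW}, turn a shapeless stack of grains into regular patterns. Changing the rule changes the patterns, but in simulations it seldom destroys them. One would like an explanation that does not depend on the rule.

In one dimension the known results concern particular families. Nearest neighbor rules are treated in \cite{ALSSTW,GK,Bor}. For the model of Kadanoff \emph{et al.} \cite{KNWZ}, Perrot and R\'emila \cite{PR13,PR17} proved that beyond a column in $\O(\log N)$ the fixed point repeats one wave, with at most one interruption. They then turned to \emph{decreasing} rules. They showed that the fixed points of any such rule are accepted by a finite automaton, and asked how far emergence can be explained in this way \cite{PR15}. An automaton may accept many aperiodic words, so periodicity requires a further argument, which they gave for large classes of decreasing rules \cite{PR20}. To our knowledge, the general case was open even for decreasing rules.

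We prove emergence for all one-dimensional rules. Grains may jump both ways, they may drift, and a column may contain any finite number of sites. The proof never needs to know the automaton. It cuts pieces out of a fixed point and pastes them elsewhere, and shows that a pile with three long patterns could have been stabilized with fewer firings.

Several ingredients come from earlier work. The reduction to a finite automaton after logarithmically many columns is the idea of \cite{PR13,PR15}, and we give it a proof valid for all rules. The least action principle is that of Fey, Levine and Peres \cite{FLP}, and is already applied to decreasing rules in \cite{PR20}. Comparison with integer functions of quadratic growth is the method of Levine, Pegden and Smart \cite{LPS} in the plane. Cutting and pasting minimal configurations, and rounding linear functions to build them, are familiar from Aubry--Mather theory \cite{AL}. On the square lattice, periodic defect lines are studied in \cite{CPS,KS}, and periodic avalanches with bounded firing counts in \cite{Lup}.

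\subsection{Definition of one-dimensional sand pile models}

Let $F$ be a finite set. The vertices are the elements of $V=\Z\times F$, and \emph{column} $i$ is $\{i\}\times F$.

\begin{definition}\label{d:model}
A \emph{one-dimensional sand pile model} is a directed multigraph on $V$, with $A(v,v')\in\N$ arcs from $v$ to $v'$, such that:
\begin{itemize}
\item it is invariant under the shift $(i,f)\mapsto(i+1,f)$;
\item for some $R\geq1$, every arc joins columns at distance at most $R$;
\item it is connected when orientations are ignored, and its quotient on $F$ is strongly connected.
\end{itemize}
A vertex $v$ holding at least $\deg v=\sum_{v'}A(v,v')$ grains may be \emph{fired}: it sends one grain along each outgoing arc.
\end{definition}

We put $N\geq2$ grains on a fixed vertex $o$ of column $0$, in one of two settings. On the \emph{line}, they are added to a shift invariant background $\sigma$ with $0\leq\sigma<\deg$. On the \emph{half-line}, $\sigma=0$ and the vertices of negative columns are never fired, so the grains that reach them are lost.

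Some models evolve forever, and we consider only those $N$ for which the evolution stops. The \emph{fixed point} $\pi(N)$ and the \emph{shot vector} $a$, which counts the firings of each vertex, then do not depend on the order of the firings \cite{BL}. We read $\pi(N)$ as a word whose letters are the contents of the columns. Its suffix starting at column $n$ is $\pi(N)_{[n,\infty[}$. As usual, $u^*$ stands for any finite number of copies of the word $u$, and $u^\omega$ for infinitely many.

\subsection{Decreasing sand piles}\label{ss:dec}

A \emph{decreasing rule} is a sequence of integers $r_1\geq\dots\geq r_p\geq1$. We write $r=\sum_k r_k$, and $r_k=0$ for $k>p$. Column $i\geq0$ carries a stack of height $h_i$, and we start from $h=(N,0^\omega)$. When $h_i-h_{i+1}\geq r+r_1$, column $i$ may give $r_k$ grains to column $i+k$, for all $k$ at once. The Kadanoff model is the rule $(1,\dots,1)$. The evolution always stops, since grains move to the right and heights remain non-increasing.

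The height differences $h_i-h_{i+1}$ follow Definition \ref{d:model} on the half-line, with $F$ a single point: vertex $i$ has $r$ arcs to $i-1$ and $r_k-r_{k+1}$ arcs to $i+k$. Thus $\pi(N)$ is the final word of height differences.

Our description uses the following quantities. Let
\[
\Phi(t)=\sum_{k}r_k\lceil kt\rceil,\qquad
\alpha=\max\{t:\Phi(t)\leq r+r_1-1\},\qquad
s=r+r_1-1-\Phi(\alpha).
\]
The function $\Phi$ is non-decreasing and left-continuous, so $\alpha$ exists, and $1/p\leq\alpha\leq1$. Since $\Phi$ jumps at $\alpha$, this number is rational, and its denominator $d$ in lowest terms is at most $p$. Define the word $w=w_0\cdots w_{d-1}$ and two constants by
\[
w_i=\sum_k r_k\bigl(\lfloor\alpha i\rfloor-\lfloor\alpha(i-k)\rfloor\bigr),\qquad
\mu=\sum_k k\,r_k,\qquad
\kappa=1+\frac1{2\mu}\sum_k k^2r_k .
\]

\subsection{Objectives}

Our main result holds in both settings.

\begin{theorem}\label{t:main}
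For every one-dimensional sand pile model there is a constant $C$ with the following property. For every $N$ for which the evolution stops, there are $n\leq C\log N$ and words $u_1,u_2,y,z$ of length at most $C$ such that
\[
\pi(N)_{[n,\infty[}\in u_1^*\;y\;u_2^*\;z\;\sigma^\omega .
\]
\end{theorem}

On the line, the same holds to the left of the source, by reflection. Since $F$ is arbitrary, the theorem also applies in higher dimensions to sources spread along a hyperplane.

\begin{corollary}\label{c:slab}
Consider a translation invariant sand pile on $\Z^D$ whose finite neighborhood generates the group $\Z^D$, with a constant stable background. Let $\Gamma$ be a subgroup of rank $D-1$, and add $N$ grains at each point of $\Gamma$. Suppose that the evolution on $\Z^D/\Gamma$ stops. Then, on each side of $\Gamma$ and beyond distance $\O(\log N)$, the fixed point differs from the background only on at most two periodic slabs and two slabs of bounded thickness. The patterns of the periodic slabs are invariant under a lattice of rank $D$ that does not depend on $N$.
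\end{corollary}

For decreasing rules we identify the outer wave.

\begin{theorem}\label{t:dec}
For every decreasing rule, the final pile has $\sqrt{2N/(\alpha\mu)}+\O(1)$ non-empty columns, and there are $n$ in $\O(\log N)$ and words $u,y,z$ of bounded length such that
\[
\pi(N)_{[n,\infty[}\in u^*\;y\;w^*\;z\;0^\omega .
\]
If $s<r_d$, one can take $u=w$.
\end{theorem}

For the Kadanoff rule, $\alpha=1/p$, $s=0$ and $w=p\cdots2\,1$. We recover the theorem of \cite{PR13}, apart from the exact spelling of $y$ and $z$. The last result locates $y$, and shows that the condition $s<r_d$ is necessary. Let $\theta(N)$ be the fractional part of
\[
d\sqrt{2\alpha N/\mu}-d\alpha\kappa-\frac{d-1}2 .
\]

\begin{theorem}\label{t:front}
For every decreasing rule there is a rational $\xi\in[0,1)$, equal to $0$ if and only if $s<r_d$, such that the following holds for all $N$ outside a set of density zero. In Theorem \ref{t:dec}, the word $y$ can be chosen to start at column
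\[
\min\left\{\frac{\theta(N)}{\xi},\frac{1-\theta(N)}{1-\xi}\right\}\sqrt{\frac{2N}{\alpha\mu}}+\O(\log^2N),
\]
where the first term of the minimum is omitted if $\xi=0$. If $s\geq r_d$, then moreover $u^\omega$ is not a shift of $w^\omega$.
\end{theorem}

The sequence $\theta(N)$ is uniformly distributed in $[0,1]$, hence so is the share of the pile covered by $u$. For the rule $(4,1,1,1)$ the two waves are $u=(10,5,3,8)$ and $w=(9,4)$; see appendix \ref{a:ex}.

\section{Cutting and pasting a heap of sand}

The model is fixed, and constants in $\O(\cdot)$ never depend on $N$ or on the column. We first recall how shot vectors are compared (subsection \ref{ss:least}). We then bound the second differences of $a$ (subsection \ref{ss:second}), subtract a parabola to bound its first differences (subsection \ref{ss:parabola}), and cut and paste what remains (subsection \ref{ss:two}). Subsection \ref{ss:waves} deals with decreasing rules.

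For $g:V\to\Z$ we write
\[
\Delta g(v)=\sum_{v'}A(v',v)\,g(v')-\deg(v)\,g(v),\qquad
\nabla g(i,f)=g(i+1,f)-g(i,f).
\]
These two operators commute. We say that $g$ is \emph{admissible} on a column if $\sigma+\Delta g<\deg$ on that column. On the columns $i\geq1$ we have $\pi(N)=\sigma+\Delta a$, so $a$ is admissible there and $\Delta a$ is bounded.

The quotient on $F$ is strongly connected. By the Perron--Frobenius theorem, the shift invariant solutions of $\Delta g=0$ are therefore the multiples of one positive function $\rho$. We normalize $\rho$ so that its values are integers with greatest common divisor $1$.

\subsection{Shot vectors are as small as they can be}\label{ss:least}

We use the least action principle \cite{FLP} in the following form.

\begin{lemma}\label{l:least}
Let $i\geq1$. Let $g$ be a non-negative integer function on the columns $\geq i-R$, admissible on the columns $\geq i$. If $g\geq a$ on the columns $i-R,\dots,i-1$, then $g\geq a$ on all columns $\geq i$.
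\end{lemma}

\begin{proof}
Otherwise, consider the first time that a vertex $v$ of a column $\geq i$ is fired more than $g(v)$ times. Just before, $v$ has been fired exactly $g(v)$ times, and each of its in-neighbors $v'$ at most $g(v')$ times. So $v$ holds at most $\sigma(v)+\Delta g(v)<\deg v$ grains and cannot be fired.
\end{proof}

\begin{lemma}\label{l:tail}
For every $B$ there is $D(B)\in\N$, independent of $N$, such that if $i\geq1$ and $a\leq B$ on the columns $i-R,\dots,i-1$, then $a=0$ on all columns $\geq i+D(B)$.
\end{lemma}

\begin{proof}
Suppose that the same block of $R$ columns occurs in two shot vectors, at possibly different positions and for possibly different $N$. After a shift, Lemma \ref{l:least} applies in both directions, so the two vectors agree to the right of the block. There are finitely many blocks with entries at most $B$, and each shot vector has finite support.
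\end{proof}

\subsection{The source is soon forgotten \dots}\label{ss:second}

\begin{lemma}\label{l:second}
There is a constant $K>0$ such that $\nabla^2a=\O(1)$ on the columns $i\geq n_0$, where $n_0=\lceil K\log N\rceil$.
\end{lemma}

\begin{proof}
The function $g=\Delta a$ has finite support. It is $\O(N)$ on the columns $-R,\dots,0$ and $\O(1)$ elsewhere. Indeed, it is the final minus the initial number of grains, where on the half-line we leave the lost grains where they fell.

Let $\hat a(z)=\sum_i a(i,\cdot)z^i\in\mathbb C^F$, and define $\hat g$ likewise. With $A_k(f,f')=A((0,f),(k,f'))$ we have $\hat g(z)=Q(z)\hat a(z)$, where
\[
(Q(z)\psi)(f')=\sum_{k,f}A_k(f,f')z^k\psi(f)-\deg(f')\psi(f').
\]
Since $\Delta\rho=0$, the weights $\rho(f)A_k(f,f')$ have the same total entering and leaving each element of $F$, namely $\rho\cdot\deg$. For $|z|=1$ and $\psi\in\mathbb C^F$, expanding the squares therefore gives
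\[
\mathcal E:=\sum_{k,f,f'}\rho(f)A_k(f,f')\,|z^k\psi(f)-\psi(f')|^2
=-2\operatorname{Re}\,\langle Q(z)(\rho\psi),\psi\rangle .
\]
The function $(i,f)\mapsto z^{-i}\psi(f)$ changes by at most $\sqrt{\mathcal E}$ along any arc. Joining $(0,f)$ to $(1,f)$ by an undirected path, we get $|1-z|\,|\psi(f)|=\O(\sqrt{\mathcal E})$. Hence
\[
|1-z|^2\,\|\psi\|=\O\bigl(\|Q(z)(\rho\psi)\|\bigr).
\]
So $Q(z)$ is invertible on the unit circle minus $\{1\}$, and $G(z)=(1-z)^2Q(z)^{-1}$ is bounded there. The entries of $G$ are rational functions, so they are analytic in an annulus around the circle. Their Laurent coefficients thus satisfy $\|G_k\|=\O(\gamma^{|k|})$ for some $\gamma<1$. The coefficient of $z^{i+2}$ in $(1-z)^2\hat a=G\hat g$ gives, for $i\geq0$,
\[
\nabla^2a(i,\cdot)=\sum_jG_{i+2-j}\,g(j,\cdot)=\O(1+N\gamma^i).\qedhere
\]
\end{proof}

From now on, $L$ is the least integer $L\geq n_0$ such that $a$ vanishes on all columns $\geq L$.

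\subsection{\dots the shot vector follows a parabola \dots}\label{ss:parabola}

Let $W=2R+2$. The \emph{window} of a function $g$ at $i$ is its restriction to the columns $i,\dots,i+W-1$, shifted to start at column $0$. The \emph{type} of a window is the list of the values of $\nabla^2g$ and $\Delta g$ that can be computed from it. This includes $\Delta g$ on two consecutive columns.

Suppose that two integer windows have the same type. Their difference extends to an integer function $h$ on $V$ with $\nabla^2h=0$. Then $\Delta h$ is affine in the column index and vanishes on two columns, so $\Delta h=0$. It follows that $\nabla h$, which is shift invariant, is a multiple of $\rho$. In particular,
\begin{equation}\label{e:type}
\frac{\nabla g(i,f)}{\rho(f)}-\frac{\nabla g(i,f')}{\rho(f')}\quad\text{depends only on $f$, $f'$ and the type of $g$ at $i$.}
\end{equation}

By Lemma \ref{l:second}, only finitely many types occur in shot vectors at positions $i\geq n_0$, all $N$ taken together. Fix $f_0\in F$ and let $E_i=\nabla a(i,f_0)/\rho(f_0)$. For $i\geq n_0$ we then have
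\begin{equation}\label{e:E}
\nabla a(i,f)=\rho(f)E_i+\O(1),\qquad E_{i+1}=E_i+\O(1),\qquad E_L=0 .
\end{equation}

\begin{definition}
A \emph{parabola of curvature} $c>0$ is a function $P:V\to\N$, admissible on every column, such that $\Delta P$ is periodic and $\nabla P(i,f)=\rho(f)\,c\,i+\O(1)$ for $i\in\Z$. The zero function is the parabola of curvature $0$. We write $P_m(i,f)=P(i-m,f)$.
\end{definition}

\begin{lemma}\label{l:upper}
If there is a parabola of curvature $c$, then $E_i\leq c(i-L)+\O(1)$ for $n_0\leq i\leq L$.
\end{lemma}

\begin{proof}
Let $P$ be the parabola and $B$ its maximum on the columns $0,\dots,R-1$. Put $m=L-R-D(B)-1$. If $m<i$, then $L-i$ is bounded and \eqref{e:E} suffices. Assume $m\geq i$, and let $I$ be the block of columns $i,\dots,i+R-1$.

We cannot have $P_m\geq a$ on all of $I$. Otherwise Lemma \ref{l:least} would give $a\leq B$ on the columns $m,\dots,m+R-1$. By Lemma \ref{l:tail}, $a$ would vanish from column $L-1$ on, against the choice of $L$.

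So the least integer $t$ with $P_m+t\rho\geq a$ on $I$ is positive. By Lemma \ref{l:least}, this inequality holds on all columns $\geq i$. By the minimality of $t$, its two sides differ by less than $\rho(f)$ at some vertex $(j,f)$ of $I$. Hence $\nabla a(j,f)<\nabla P_m(j,f)+\rho(f)$, and \eqref{e:E} concludes.
\end{proof}

We say that a parabola of curvature $c$ \emph{fits} if $E_i=c(i-L)+\O(1)$ for $n_0\leq i\leq L$.

\begin{proposition}\label{p:fit}
Some parabola fits.
\end{proposition}

\begin{proof}
Consider the finite graph whose vertices are the types occurring in shot vectors at positions $i\geq n_0$. Put an arc from the type at $i$ to the type at $i+1$, with weight $E_{i+1}-E_i$; this weight is determined by the first type. Let $c$ be the largest mean weight of a cycle. The zero type carries a loop, so $c\geq0$.

The types of $a$ from $i$ to $L$ form a walk of length $L-i$ and weight $-E_i$. It decomposes into cycles and a path of bounded length, so $-E_i\leq c(L-i)+\O(1)$. By Lemma \ref{l:upper}, it remains to construct a parabola of curvature $c$ when $c>0$.

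Repeat an optimal cycle forever in both directions. Each arc is realized by a block of $W+1$ columns of a shot vector. Consecutive blocks overlap in windows of the same type. They can therefore be glued, one after the other, by adding to each new block an integer function $h$ with $\nabla^2h=0$ and $\Delta h=0$. This does not change types. We obtain an admissible function $P:V\to\Z$ whose types are periodic. We have $\nabla P(i,f)=\rho(f)\,c\,i+\O(1)$ for $f=f_0$ by the choice of the cycle, and for all $f$ by \eqref{e:type}. As $c>0$, the function $P$ is bounded below, and adding a multiple of $\rho$ makes it non-negative.
\end{proof}

\subsection{\dots and there is no room for a third wave}\label{ss:two}

Let $P$ be a parabola that fits, let $c$ be its curvature and $q$ a period of $\Delta P$, and put $x=a-P_L$. Given $T$, we call an interval of columns \emph{periodic with slope} $\beta$ if
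\[
x(i+T,\cdot)=x(i,\cdot)+T\beta\rho
\]
whenever $i$ and $i+T$ both belong to it.

\begin{proposition}\label{p:two}
There is a multiple $T$ of $q$, independent of $N$, such that all but $\O(1)$ of the columns of $[n_0,L]$ are covered by at most two disjoint periodic subintervals. If there are two, their slopes differ.
\end{proposition}

\begin{proof}
We encode $x$ as a walk and show that small changes to the walk cannot lower $x$. We then apply this twice.

\medskip\noindent\emph{The walk.}
The \emph{state} at $i$ consists of $i-L$ modulo $q$, and of the window of $x$ at $i$ modulo $\Z\rho$. The \emph{tile} at $i$ is defined in the same way with $W+1$ columns. We view it as an arc from the state at $i$ to the state at $i+1$, with \emph{rise} $\nabla x(i,f_0)/\rho(f_0)$.

On the columns $n_0,\dots,L+W$, both $\nabla x$ and $\Delta x$ are bounded, say $|\nabla x|\leq B_0$. Two integer blocks with the same $\nabla x$ and $\Delta x$ differ by an element of $\Z\rho$. So only finitely many states and tiles occur at positions in $[n_0,L]$, all $N$ taken together. Note that the total rise of a closed walk is an integer.

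Let $S$ be the number of states and $T=q\cdot S!$. Let $\mathcal B$ be the finite set of the ratios rise/length of the closed walks of length at most $S$. Then $T\mathcal B\subset\Z$. Choose an integer $M\geq1$ bounding $T|\beta-\beta'|$ for $\beta,\beta'\in\mathcal B$, and let $\Lambda=2MT$.

There is a constant $D_1$ such that
\begin{equation}\label{e:margin}
a\geq3\Lambda B_0\quad\text{on the columns of }[n_0,L_1],\text{ where }L_1=L-D_1 .
\end{equation}
If $c>0$, this holds because $a(i,f)=\rho(f)\,c\,(L-i)^2/2+\O(L-i)$. If $c=0$, then $x=a$, so each window of $a$ is within $\O(1)$ of a multiple of $\rho$. A value below $3\Lambda B_0$ in column $i$ then bounds the whole window at $i$, and Lemma \ref{l:tail} bounds $L-i$. We may assume $L_1>n_0$, and we consider the walk from position $n_0$ to position $L_1$.

\medskip\noindent\emph{Surgery cannot lower $x$.}
Delete at most $\Lambda$ tiles and insert as many, so as to obtain a walk with the same first state, last state and total rise. Starting from the first window of $x$, the new tiles define a function $x'$. It agrees with $x$ on the first and last windows, and we extend it by $x$ further right. We claim that
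\begin{equation}\label{e:surgery}
x'\geq x .
\end{equation}
For each $k$, the first $k$ tiles of the two walks differ, as multisets, in at most $3\Lambda$ elements. Hence $|x'-x|\leq3\Lambda B_0$, and $a'=P_L+x'$ is non-negative by \eqref{e:margin}. Each new window is, modulo $\Z\rho$, an old window at a position with the same residue modulo $q$. Since $\Delta\rho=0$ and $\Delta P$ has period $q$, the function $a'$ is admissible on the columns $\geq n_0+R$. Lemma \ref{l:least} gives $a'\geq a$, which is \eqref{e:surgery}.

\medskip\noindent\emph{Boundedly many periodic intervals.}
Any $S$ consecutive tiles contain a closed walk. So there is a constant $\ell$ such that any $\ell$ consecutive tiles contain $T$ disjoint closed walks with the same length $l\leq S$ and the same rise $l\beta$. Cut the walk into stretches of $\ell$ tiles, ignoring a shorter remainder, and label each stretch with such a $\beta\in\mathcal B$. In a stretch labeled $\beta$ we can delete $T/l$ of these closed walks, or repeat one of them $T/l$ more times. This removes or adds length $T$ and rise $T\beta$.

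Take two stretches with the same label $\beta$, and let the columns $i$ and $i+T$ lie between them. Deleting in the first stretch and inserting in the second gives
\[
x'(i,\cdot)=x(i+T,\cdot)-T\beta\rho .
\]
Inserting in the first and deleting in the second gives
\[
x'(i+T,\cdot)=x(i,\cdot)+T\beta\rho .
\]
By \eqref{e:surgery}, applied to both, the interval between the two stretches is periodic with slope $\beta$.

Now go from the first stretch to the last one with the same label, and start again with the next stretch. Each label is used at most once. We obtain at most $|\mathcal B|$ periodic intervals, with pairwise distinct slopes, which cover all but $\O(1)$ columns.

\medskip\noindent\emph{At most two are long.}
Suppose that three of them have length at least $10(MT+W)$, and let $\beta_1,\beta_2,\beta_3$ be their slopes from left to right. In each of them, $T$ consecutive tiles contained in the interval form a closed walk, which we call a period. The integers
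\[
m_1=T(\beta_2-\beta_3),\qquad m_2=T(\beta_3-\beta_1),\qquad m_3=T(\beta_1-\beta_2)
\]
are non-zero, at most $M$ in absolute value, and satisfy $\sum m_k=\sum m_k\beta_k=0$. Insert $m_k$ periods at the right end of the $k$th interval, a negative number meaning deletion. This preserves the length and the total rise. At the middle column $i$ of the second interval,
\[
x'(i,\cdot)=x(i-m_1T,\cdot)+m_1T\beta_1\rho=x(i,\cdot)+m_1T(\beta_1-\beta_2)\rho .
\]
The same operation is possible with $-m_1,-m_2,-m_3$. One of the two contradicts \eqref{e:surgery}.
\end{proof}

\subsection{The waves of a decreasing rule}\label{ss:waves}

In this subsection the model is a decreasing rule, so $F$ is a point and $\rho=1$. A \emph{profile} is a sequence $\ph$ with $\ph_i-\alpha i\in\Z$ for all $i$. The profile of an integer function $g$ is $\ph_i=g(i)-g(i+1)+\alpha i$. Summation by parts gives
\[
\Delta g(i)=b_i(\ph):=\sum_kr_k\,(\ph_{i-k}-\ph_i+k\alpha),
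\]
where each bracket is an integer. So $g$, or its profile, is admissible at $i$ when $b_i(\ph)\leq\Phi(\alpha)+s$.

For $\lambda\in\frac1d\Z$, the least profile bounded below by $\lambda$ is the \emph{flat profile}
\[
\chi^\lambda_i=\lceil\lambda-\alpha i\rceil+\alpha i .
\]
It has period $d$ and takes each of the values $\lambda,\lambda+\frac1d,\dots,\lambda+\frac{d-1}d$ once per period. Its mean is $\lambda+\eta$, where $\eta=\frac{d-1}{2d}$. In $b_i(\chi^\lambda)$ the $k$th bracket is at most $\lceil k\alpha\rceil$, with equality for all $k$ if $\chi^\lambda_i=\lambda$. Hence
\begin{equation}\label{e:flat}
b_i(\chi^\lambda)\leq\Phi(\alpha),\qquad\text{with equality if }\chi^\lambda_i=\lambda .
\end{equation}
The sequences $\chi^\lambda-\lambda$ are shifts of one another, and $b(\chi^0)$ repeats the word $w$.

\begin{lemma}\label{l:cut}
Let $\ph$ be an admissible profile.
\begin{enumerate}[(a)]
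\item $\ph_i\geq\min(\ph_{i-1},\dots,\ph_{i-p})$.
\item Suppose that $\ph_i=\lambda$ and $\ph\geq\lambda$ on $[i-p,i]$, and let $\delta=\ph-\chi^\lambda$. Then
\begin{equation}\label{e:budget}
\sum_kr_k\,\delta_{i-k}\leq s,
\end{equation}
and the profile equal to $\ph$ up to $i$ and to $\chi^\lambda$ afterwards is admissible.
\item If $\ph\geq\lambda$, then the profile equal to $\chi^\lambda$ up to any column and to $\ph$ afterwards is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the $k$th bracket is at least $\lfloor k\alpha\rfloor+1$ for every $k$. Then $b_i(\ph)\geq\Phi(\alpha+\varepsilon)$ for small $\varepsilon>0$, which exceeds $\Phi(\alpha)+s$ by the definition of $\alpha$.

(b) We have $\delta_i=0$, so $b_i(\ph)=\Phi(\alpha)+\sum_kr_k\delta_{i-k}$ by \eqref{e:flat}. This gives \eqref{e:budget}. At a column $i+j$ with $j\geq1$, the value of $b$ for the new profile is $b_{i+j}(\chi^\lambda)+\sum_{k\geq1}r_{k+j}\delta_{i-k}$. As $\delta\geq0$ on $[i-p,i]$ and the rule is decreasing, this is at most $\Phi(\alpha)+s$.

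(c) We have $\chi^\lambda\leq\ph$, and $b_i$ is non-decreasing in the values to the left of $i$.
\end{proof}

Admissibility at a column involves only $p+1$ consecutive values. So the lemma applies locally, and switches as in (b) and (c) can be combined when they are more than $p$ columns apart.

A \emph{wave} is a periodic admissible profile on $\Z$. Its \emph{level} $\lambda$ is its minimum, and its \emph{contacts} are the columns where the minimum is attained. Its \emph{excess} is the mean of the non-negative integer sequence $\delta=\ph-\chi^\lambda$. A wave is flat exactly when its excess is $0$. By a shift and the addition of a constant, a wave can be brought to any level in $\frac1d\Z$ without changing its excess.

\begin{lemma}\label{l:excess}
The excess of a wave has a maximum $\zeta$. It is rational, $\zeta<1/d$, and $\zeta=0$ if and only if $s<r_d$.
\end{lemma}

\begin{proof}
Consider waves of level $0$. Their contacts are the multiples of $d$ at which $\delta$ vanishes. By Lemma \ref{l:cut}(a), any $p$ consecutive columns contain a contact, so $\delta\leq s$ by \eqref{e:budget}. These waves are thus the closed walks of a finite graph, whose vertices are a residue modulo $d$ together with $p$ consecutive values of $\delta$ including a contact. The excess is a mean weight. Its maximum is attained on a cycle and is rational.

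Suppose that some wave has excess at least $1/d$. The periodic sequence $X_j=\delta_{jd}+\dots+\delta_{jd+d-1}$ then has mean at least $1$. So there is an index $j$ at which the partial sums of $X-1$ are at least as large as at all earlier indices, that is,
\[
X_{j-1}+\dots+X_{j-l}\geq l\quad\text{for all }l\geq1 .
\]
For $i=jd$ we get
\[
\sum_kr_k\delta_{i-k}=\sum_k(r_k-r_{k+1})(\delta_{i-1}+\dots+\delta_{i-k})
\geq\sum_k(r_k-r_{k+1})\Bigl\lfloor\frac kd\Bigr\rfloor=\sum_{d\mid k}r_k .
\]
The last sum is the jump of $\Phi$ at $\alpha$, so it exceeds $s$. By \eqref{e:budget}, $i$ is not a contact. Then $X_j\geq1$, and $j+1$ has the same property as $j$. By induction there is no contact to the right of $i$, which is absurd.

If $s<r_d$, then \eqref{e:budget} forces $\delta_{i-1}=\dots=\delta_{i-d}=0$ at each contact $i$. So $i-d$ is a contact too, and by periodicity the wave is flat.

If $s\geq r_d$, add $1$ to $\chi^0$ at the multiples of $2pd$. For such a multiple $j$, this raises $b_{j+k}$ by $r_k$ for $1\leq k\leq p$, and raises no other value of $b$. If $d\mid k$, then $r_k\leq r_d\leq s$. If $d\nmid k$, the $k$th bracket of $b_{j+k}(\chi^0)$ is $\lfloor k\alpha\rfloor=\lceil k\alpha\rceil-1$, so $b_{j+k}(\chi^0)\leq\Phi(\alpha)-r_k$. In both cases the profile remains admissible. It is a wave of level $0$ and positive excess.
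\end{proof}

From now on $\ph$ is the profile of the shot vector $a$. The function $P$ with $P(0)=0$ and $\nabla P(i)=\lfloor\alpha i\rfloor$ has profile $\chi^0$, and is a parabola of curvature $\alpha$. Since $\ph_i=\alpha i-E_i$, Lemma \ref{l:upper} gives $\ph_i\geq\alpha L-\O(1)$ on $[n_0,L]$. Conversely, by Lemma \ref{l:cut}(a), $\min(\ph_i,\dots,\ph_{i+p-1})$ is non-decreasing for $i\geq n_0$, and it equals $\alpha L$ at $i=L$. With \eqref{e:E} we obtain
\begin{equation}\label{e:phi}
\ph_i=\alpha L+\O(1)\qquad(n_0\leq i\leq L).
\end{equation}
So $P$ fits, and we apply Proposition \ref{p:two} with $q=d$. We have
\[
\ph_i=\alpha L+\chi^0_{i-L}-\nabla x(i).
\]
On a long enough periodic interval, with its last column removed, $\ph$ therefore coincides with a wave of period $T$. If there are two such intervals, their waves have different means. We call the bounded gap between them the \emph{front}.

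\begin{lemma}\label{l:pair}
There is a constant $\ell_0$ such that the following holds if there are two periodic intervals, both longer than $\ell_0$. The left wave has excess $\zeta$, the right wave is flat, and their levels satisfy $\lambda_2-\lambda_1\in\{0,1/d\}$.
\end{lemma}

\begin{proof}
By \eqref{e:phi}, there are finitely many possibilities for the two waves and the front, up to a shift and the addition of a constant. In each forbidden case we shall change $\ph$ on finitely many columns around the front into an admissible profile $\ph'$ with
\begin{equation}\label{e:move}
\sum_j(\ph'_j-\ph_j)=0,\qquad\text{and}\qquad\sum_{j<i}(\ph'_j-\ph_j)>0\ \text{ for some }i .
\end{equation}
This is a contradiction when $\ell_0$ is large. Indeed, $a'(i)=a(i)-\sum_{j<i}(\ph'_j-\ph_j)$ has profile $\ph'$. It differs from $a$ by $\O(1)$, and only within distance $\O(1)$ of the front. There $a(i)=\alpha(L-i)^2/2+\O(L-i)$ is large, so $a'\geq0$. Lemma \ref{l:least} then gives $a'\geq a$, against \eqref{e:move}.

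Call a local admissible change a \emph{gain} if it increases $\sum_j\ph_j$, and a \emph{loss} if it decreases it. The amounts are integers. If a gain and a loss can both be repeated, the gains to the left of the losses, then suitable numbers of each give \eqref{e:move}. Sliding the front by $T$ columns lengthens one wave by a period and shortens the other. As the means differ, this is a gain or a loss according to the direction we choose, and it can be repeated.

Suppose that the right wave is not flat. Leave it at a contact, follow $\chi^{\lambda_2}$ for $T+p$ columns, and return to it. This is admissible by Lemma \ref{l:cut}. It is a repeatable loss to the right of the front, and we slide the front for the gain.

Suppose that the left wave has excess less than $\zeta$. Leave it at a contact for $\chi^{\lambda_1}$, and switch to a wave of level $\lambda_1$ and excess $\zeta$. Follow that wave for many periods, leave it at a contact for $\chi^{\lambda_1}$, and return to the original wave. With enough periods this is a repeatable gain to the left of the front, and we slide the front for the loss.

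Finally, $\lambda_1\leq\lambda_2$ by Lemma \ref{l:cut}(a). Suppose that $\lambda:=\lambda_2-1/d\geq\lambda_1+1/d$. As $\zeta<1/d$, the mean of $\chi^\lambda$ exceeds that of the left wave. Leave the left wave at a contact, follow $\chi^{\lambda_1}$ for $p+1$ columns, and then follow $\chi^\lambda$ through the front. If the contact is far enough to the left, the partial sum of $\ph'-\ph$ is a positive integer when we reach the right wave. There $\ph=\chi^{\lambda_2}$, and $\chi^{\lambda_2}-\chi^\lambda$ equals $1$ on one column out of $d$ and $0$ on the others. So the partial sum comes back to exactly $0$. At that column we switch to $\chi^{\lambda_2}$, and obtain \eqref{e:move}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:two} to the parabola of Proposition \ref{p:fit}. On a periodic interval, with $R$ columns removed at each end, the word $\pi(N)=\sigma+\Delta P_L+\Delta x$ has period $T$, because $\Delta\rho=0$ and $q$ divides $T$. On the columns $\geq L+R$ it equals $\sigma$. Only $\O(1)$ columns beyond $n_0$ remain. We skip those that precede the first periodic piece, and the others form $y$ and $z$. Thus $n=n_0+\O(1)$.
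\end{proof}

\begin{proof}[Proof of Corollary \ref{c:slab}]
Choose $e\in\Z^D$ outside the linear span of $\Gamma$. Translation by $e$ acts freely on $\Z^D/\Gamma$, and its set of orbits is the finite group $F=\Z^D/(\Gamma+\Z e)$. The neighborhood generates $\Z^D$, so the graph on $\Z^D/\Gamma$ is connected and its quotient on $F$ is strongly connected. We are in the setting of Theorem \ref{t:main} on the line. The patterns are invariant under $\Gamma+\Z Te$, where $T$ is a common multiple of the periods obtained on the two sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Enlarge $\ell_0$ if needed so that a periodic interval longer than $\ell_0$ carries a wave, and call such an interval \emph{long}. Height differences are bounded, so $L$ is at least of order $\sqrt N$. We may take $N$ large, and then there is a long interval. If there are two, the right one carries $w$ by Lemma \ref{l:pair}. If there is only one, we call its pattern $u$ and use no copy of $w$. If $s<r_d$, all waves are flat by Lemma \ref{l:excess}, and we can take $u=w$.

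To find the width we count the grains. Let $\bar\ph_1$ and $\bar\ph_2$ be the means of the two waves, and let $J$ be a column at the front. If there is only one long interval, let $\bar\ph_1=\bar\ph_2$ be its mean and $J=L$. Put
\[
t=J/L,\qquad\bar\ph=t\,\bar\ph_1+(1-t)\,\bar\ph_2 .
\]
For $i\geq1$, the final height of column $i$ is
\[
h_i=\sum_kr_k\bigl(a(i-k)-a(i)\bigr)
=\sum_kr_k\sum_{l=1}^k\ph_{i-l}-\alpha\mu\Bigl(i+\frac12-\kappa\Bigr).
\]
In this expression, replace each $\ph_{i-l}$ by $\bar\ph_1$ if $i<J$, and by $\bar\ph_2$ otherwise. By periodicity and \eqref{e:phi}, this changes the sum over $n_0+p\leq i<L$ by $\O(1)$. For $0\leq i<n_0+p$, the new expression is within $\O(\log N)$ of $h_i$, since height differences are bounded. The columns $\geq L$ hold $\O(1)$ grains. Therefore
\[
\frac N\mu=(\bar\ph+\alpha\kappa)L-\frac{\alpha L^2}2+\O(\log^2N)
=\frac{(\bar\ph+\alpha\kappa)^2}{2\alpha}+\O(\log^2N),
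\]
where the second equality uses $\bar\ph=\alpha L+\O(1)$. Taking square roots,
\begin{equation}\label{e:mean}
\bar\ph=\tau(N)+\O\Bigl(\frac{\log^2N}{\sqrt N}\Bigr),\qquad\text{where }\tau(N)=\sqrt{2\alpha N/\mu}-\alpha\kappa .
\end{equation}
In particular $L=\sqrt{2N/(\alpha\mu)}+\O(1)$. The last fired column is $L-1$, so there are $L+p$ non-empty columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:front}]
Let $\xi=d\zeta$, which has the announced properties by Lemma \ref{l:excess}. Discard the $N$ for which $\tau(N)$ is within $N^{-1/4}$ of $\frac1{2dT}\Z$. Up to $X$, there are $\O(\sqrt X)$ relevant points of this lattice, and each discards $\O(X^{1/4})$ values of $N$. So the discarded set has density zero.

Let $N$ be large and not discarded. The mean of a wave of period $T$ lies in $\frac1{dT}\Z$. By \eqref{e:mean}, $\bar\ph$ is not such a mean, so there are two long intervals. Lemma \ref{l:pair} gives $\bar\ph_1=\lambda_1+\eta+\zeta$ and $\bar\ph_2=\lambda_2+\eta$, whence
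\[
d(\bar\ph-\eta)-d\lambda_1=
\begin{cases}
t\,\xi&\text{if }\lambda_2=\lambda_1,\\
1-t(1-\xi)&\text{if }\lambda_2=\lambda_1+1/d .
\end{cases}
\]
The first case requires $\xi>0$, since the two means differ. Now $d\lambda_1$ is an integer, and $\theta(N)$ is the fractional part of $d(\tau(N)-\eta)$, which is at distance at least $N^{-1/4}$ from $\Z$. By \eqref{e:mean}, the right-hand side is therefore $\theta(N)+\O(\log^2N/\sqrt N)$. In both cases
\[
t=\min\left\{\frac{\theta(N)}\xi,\frac{1-\theta(N)}{1-\xi}\right\}+\O\Bigl(\frac{\log^2N}{\sqrt N}\Bigr),
\]
and $y$ starts at column $tL+\O(1)$.

It remains to compare $u$ and $w$. If two waves give the same word $b$, their difference $\psi$ is periodic and satisfies $\sum_kr_k(\psi_{i-k}-\psi_i)=0$. As $r_1>0$, a maximum of $\psi$ at $i$ forces a maximum at $i-1$. So $\psi$ is constant, and the two waves have the same excess. When $s\geq r_d$, the left wave has excess $\zeta>0$, and $u^\omega$ is not a shift of $w^\omega$.
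\end{proof}

\section{Concluding discussion}

The emergence of waves has two separate causes. Linear algebra erases the influence of the source and leaves a finite automaton. Minimality then selects, among the walks of this automaton, those that are periodic almost everywhere. The number two comes from a count of constraints. Once the parabola is subtracted, a surgery has to preserve only a length and a rise. With three waves one degree of freedom is left, and one of its two directions saves firings.

Some questions remain. We say nothing about the first $\O(\log N)$ columns. The constant $C$ comes from finiteness arguments and is not explicit. When $s\geq r_d$, the inner wave and the number $\xi$ are given by an optimal cycle in a finite graph, and we have no closed formula for them. Finally, the proof needs cuts that meet a bounded number of sites, so it does not apply to a single source in the plane.

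\appendix

\section{The rule $(4,1,1,1)$}\label{a:ex}

Here $r=7$, and stable height differences are at most $10$. We have $\Phi(1/2)=9$, and $\Phi=11$ just above $1/2$. So $\alpha=1/2$, $d=2$, $s=1=r_2$ and $w=(9,4)$.

Consider a wave of level $0$. Consecutive contacts are $2$ or $4$ columns apart, and at a contact $i$ inequality \eqref{e:budget} reads
\[
4\delta_{i-1}+\delta_{i-2}+\delta_{i-3}+\delta_{i-4}\leq1 .
\]
If the previous contact is $i-2$, then $\delta$ vanishes between the two. If it is $i-4$, then $\delta_{i-2}\geq1$, which forces $\delta_{i-2}=1$ and $\delta_{i-1}=\delta_{i-3}=0$. The excess is therefore at most $1/4$, with equality only if $\delta$ repeats $(0,0,1,0)$. For that sequence, the formula
\[
b_i(\chi^0+\delta)=b_i(\chi^0)+\sum_kr_k\delta_{i-k}-7\delta_i
\]
gives the stable word $(10,5,3,8)$. Hence $\zeta=1/4$ and $\xi=1/2$. For almost all $N$,
\[
\pi(N)_{[n,\infty[}\in(10,5,3,8)^*\;y\;(9,4)^*\;z\;0^\omega .
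\]
The pile has $\sqrt{4N/13}+\O(1)$ non-empty columns, and the inner wave covers a share $1-|2\theta(N)-1|+o(1)$ of them. As grains are added, the front travels from the source to the foot of the pile and back.

\end{document}
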